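\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{subsection}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\0}{\bar 0}
\newcommand{\1}{\bar 1}
\newcommand{\nw}[1]{\langle #1\rangle}

\begin{document}

\title[On the Bott-Borel-Weil Problem for Supergroups]
{\bf On the Bott-Borel-Weil Problem for General Linear and Queer Supergroups}
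\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be $GL(m|n)$ or $Q(n)$, and let $B$ be a BBW parabolic subgroup or any Borel subgroup. This paper determines the composition factors of $R^{i}\ind_{B}^{G}L_{\mathfrak f}(\lambda)$ for every weight $\lambda$ and every degree $i$. The graded multiplicity of a simple module is a product with one explicit factor for each arc of its cup diagram. As applications, we find exactly which weights have nonzero cohomology and exactly which have cohomology in a single degree. This gives the optimal range for the Bott-Borel-Weil theorem and for Kempf's vanishing theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $G$ be a complex reductive group with Borel subgroup $B$. The Bott-Borel-Weil (BBW) theorem says that a line bundle on $G/B$ has cohomology in at most one degree, and it identifies both the degree and the representation. The corresponding problem for supergroups goes back to Manin in 1981 (see \cite{Sa}). In that setting several degrees can occur, and the cohomology modules need not be semisimple.

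Penkov \cite{Pe} treated typical weights, and Penkov and Serganova \cite{PS1} treated generic weights. The distinguished Borel subgroup of $GL(m|n)$ is completely understood. Coulembier \cite{Co} extended the generic theory to relatively generic weights and solved several cases of defect one. Cohomology for dominant weights and special parabolic subgroups was computed in \cite{Se,PS2,GS1} in order to find the irreducible characters. The structure sheaf and some related bundles are treated in \cite{GGNW,SS1,SS2,Sa}, and geometric induction for $Q(3)$ is studied in \cite{GrS}.

Galban and Nakano \cite{GN} considered the modules
$$H^{i}(\lambda)=R^{i}\ind_{B}^{G}L_{\mathfrak f}(\lambda),$$
where $B$ is a BBW parabolic subgroup in the sense of \cite{GGNW} and $L_{\mathfrak f}(\lambda)$ is a simple module for its Levi factor. They proved versions of Kempf's theorem and the BBW theorem for weights far from the walls \cite[Theorems 5.2.2 and 5.3.1]{GN}. For the remaining weights they asked when $H^{i}(\lambda)\neq0$ and what its character is \cite[Problems 5.8.1 and 5.8.2]{GN}. A recent survey is \cite{GrN}.

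\subsection{} Our goal is to remove the hypothesis on $\lambda$ altogether for $G=GL(m|n)$ and $G=Q(n)$. The subgroup $B$ may be a BBW parabolic or any Borel subgroup. Theorem~\ref{T:main} gives a formula
$$\sum_{i\geq0}[H^{i}(\lambda):L(\mu)]\,t^{i}=t^{h(\lambda)}\prod_{C}\omega_{C},$$
where $C$ runs over the arcs in the diagram of $\mu$. Each $\omega_C$ is a quantum integer, a power of $t$, or a sum of two powers of $t$. Since the characters of the $L(\mu)$ are known, this solves both problems of \cite{GN} for these groups.

Theorem~\ref{T:BBW} then gives a necessary and sufficient condition for the cohomology to lie in one degree. For $Q(n)$ it has the following consequences.
\begin{itemize}
\item[(i)] The cohomology is nonzero and lies in degree $0$ if and only if $\lambda_1>\dots>\lambda_n$, and $j-i\leq\lambda_i$ whenever $i<j$ and $\lambda_i+\lambda_j=0$.
\item[(ii)] The cohomology lies in one degree as soon as $|\lambda_i-\lambda_j|\geq2$ for all $i\neq j$. The constant $2$ is optimal for $n\geq3$, whereas the distance from the walls required in \cite{GN} grows with $n$.
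\end{itemize}
The orthosymplectic and exceptional supergroups, which are included in the generic theorem of \cite{GN}, are not treated here.

Section 2 encodes $R\ind_B^GL_{\mathfrak f}(\lambda)$ as a word in an algebra whose product is derived induction. Section 3 finds relations among the letters and the action of translation functors. The formula is proved in Section 4. The key step is Proposition~\ref{P:split}, a splitting in the derived category which rules out cancellation between degrees. Section 5 contains the vanishing theorems and examples.

The main outside input is Brundan's computation of the decomposition numbers of Euler characteristics \cite{Br1,Br2}. The reduction to typical weights by translation functors also comes from those papers, and cup diagrams come from \cite{BS,GS1,MuS}. The use of small Levi subgroups follows Demazure \cite{De} and Penkov \cite{Pe}. Gruson and Serganova \cite{GS2} studied Clifford relations among geometric induction functors. The objects $K_j$ below are versions of Carlson's modules \cite{Ca}. The shape of the formula was suggested by the symplectic model of arc algebras in \cite{MaS}, which is not used in the proofs.

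\section{Overview: Words and Diagrams}

\subsection{Notation} We work over $\C$. The group $G$ is $GL(m|n)$ ({\em type A}) or $Q(n)$ ({\em type Q}), and $V$ is its natural module. Set $\kappa=0$ in type A and $\kappa=1$ in type Q. A module is not distinguished from its parity shift, and $\Hom$ and $\Ext$ include odd elements. The trivial module is $\one$, or $\one_r$ when $G=Q(r)$.

A decomposition $V=V_1\oplus\dots\oplus V_p$, compatible with the odd involution in type Q, defines the parabolic subgroup which stabilizes every $V_k\oplus\dots\oplus V_p$. We let $B$ be such a subgroup, subject to the following condition. In type Q every $V_k$ has dimension $1|1$. In type A every $V_k$ is purely even, purely odd, or of dimension $1|1$. This covers all Borel subgroups and the BBW parabolics (cf. \cite[Section 4.2]{GN}). We write $L_{\mathfrak f}(\lambda)$ for the simple module of highest weight $\lambda$ for the Levi factor of $B$.

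We use Frobenius reciprocity, transitivity and the tensor identity for derived induction freely. For a parabolic subgroup $P$ there is a spectral sequence \cite[Theorem 3.1.1]{GN}
\begin{equation}\label{E:ss}
R^{\bullet}\ind_{P_{\0}}^{G_{\0}}[M\otimes\Lambda^{\bullet}({\mathfrak g}_{\1}/{\mathfrak p}_{\1})^{*}]\Rightarrow[R^{\bullet}\ind_P^GM]|_{G_{\0}}.
\end{equation}

\subsection{The induction algebra} Let $D(G)$ be the bounded derived category of finite-dimensional rational $G$-modules. It is a Krull-Schmidt category. Let $P$ correspond to $V=V_1\oplus V_2$, with Levi factor $G_1\times G_2$. For $X\in D(G_1)$ and $Y\in D(G_2)$ set
$$X\star Y=\begin{cases}R\ind_P^G\big(X\boxtimes(Y\otimes\Ber^{\operatorname{sdim}V_1})\big)&\text{in type A},\\ R\ind_P^G(X\boxtimes Y)&\text{in type Q}.\end{cases}$$
This product is associative up to isomorphism.

Fix the type. Take the direct sum over all $G$ of the {\em split} Grothendieck groups of the $D(G)$, with real coefficients and with parity shifts identified. Let $t$ act by $X\mapsto X[-1]$, and adjoin $t^{1/2}$. The result is an algebra ${\mathcal K}$ under $\star$, and it is free over ${\mathbb R}[t^{\pm1/2}]$. We write its product by juxtaposition. An identity in ${\mathcal K}$ retains every cohomology module, not just the Euler characteristic.

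\subsection{Simple modules} A {\em position} is an integer and a {\em gap} is an element of $\frac12+{\mathbb Z}$. In type Q both are required to be positive. A {\em diagram} $\mu$ consists of two sets of positions $I=\{a_1>\dots>a_p\}$ and $J=\{b_1<\dots<b_q\}$, and an integer $r=r(\mu)\geq0$ which is zero in type A. Diagrams index the simple modules $L(\mu)$, whose highest weights are
$$\sum_i(a_i+i-1)\epsilon_i-\sum_j(b_j+p-j)\delta_j\qquad\text{and}\qquad(a_1,\dots,a_p,0^r,-b_1,\dots,-b_q)$$
for $GL(p|q)$ (with the distinguished Borel subgroup) and for $Q(p+r+q)$, respectively.

Label a position $\times$, $>$, $<$ or $\circ$ according as it lies in both sets, in $I$ only, in $J$ only, or in neither. Positions labelled $>$ or $<$ are {\em cores}. Draw the labels on the number line. Working from right to left, join each $\times$ by a {\em cup} to the nearest unused $\circ$ on its right. Then join the point $0$ by {\em half-cups} to the first $r$ unused positions $p_1<\dots<p_r$ labelled $\circ$. Cups and half-cups are called {\em arcs}.

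The {\em content} of $\mu$ is the formal sum $\sum_{a\in I}\gamma_a-\sum_{b\in J}\gamma_b$. Two simple $G$-modules have the same central character exactly when they have the same content \cite[Chapter 2]{CW}, so $D(G)$ decomposes according to content. The center of $U({\mathfrak g})$ acts on induced modules and their derived functors through the Harish-Chandra homomorphism (cf. \cite{Br2,GS1}). Hence content is additive under $\star$.

Define a linear function on ${\mathcal K}$ by
$$m_\mu(X)=n_\mu\sum_i[H^i(X):L(\mu)]\,t^i.$$
Here $n_\mu=\sqrt2$ if the type is Q and the number of cores is odd, and $n_\mu=1$ otherwise.

For a position $a$ define $e_a,f_a\in{\mathcal K}$ as follows. In type A, $e_a$ is the character $\Ber^a$ of $GL(1|0)$ and $f_a$ is the character $\Ber^{a-1}$ of $GL(0|1)$. In type Q, they are $2^{-1/2}$ times the simple $Q(1)$-modules of weights $a$ and $-a$. Such positive scalars are ignored when we speak of triangles or cohomology modules. Set
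$$E(\mu)=e_{a_1}\cdots e_{a_p}\,\one_r\,f_{b_1}\cdots f_{b_q}.$$
In type A this is a dual Kac module. In type Q the Euler characteristic of $n_\mu E(\mu)$ is the character $E_\mu$ of \cite{Br2}. The main theorems of \cite{Br1,Br2} can be stated as follows (see also \cite{MuS}).

\begin{theorem}[Brundan]\label{T:Brundan}
Suppose that $\nu$ is obtained from $\mu$ by interchanging the labels at the ends of some cups, placing $\times$ at $s$ of the positions $p_j$ with $r-j$ odd, and lowering $r$ by $2s$. Then $m_\mu(E(\nu))|_{t=-1}=2^s$. For every other $\nu$ this number is zero.
\end{theorem}

\subsection{Cohomology operators} One has $H^\bullet(G,\C)=S^\bullet({\mathfrak g}_{\1}^*)^{G_{\0}}$ \cite{BKN}. Define classes $\sigma_j$ of degree $j$ by
$$\sum_j\sigma_j(\xi)\tau^j=\det(1+\tau^2\xi^2|_{V_{\0}})\ \text{ in type A},\qquad\sum_j\sigma_j(\xi)\tau^j=\det(1+\tau\xi)\ \text{ in type Q},$$
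where in type Q we identify ${\mathfrak g}_{\1}$ with the $n\times n$ matrices. By tensoring, $\sigma_j$ acts on every object of $D(G)$. Let $K_j$ be the cone of $\sigma_j:\one[-j]\to\one$. Then $K_j\otimes X$ is the cone of the action of $\sigma_j$ on $X$. If $\sigma_j=0$, then $K_j=(1+t^{j-1})\one$.

Let $P$ have Levi factor $L$. Inflation $H^\bullet(L,\C)\to H^\bullet(P,\C)$ is an isomorphism, because the center of $L$ has no invariants in the higher cohomology of the unipotent radical. Since the determinant is multiplicative, the tensor identity shows that
\begin{equation}\label{E:Whitney}
\sigma_j\ \text{ acts on }X\star Y\text{ as }\ \sum_i\sigma_i\star\sigma_{j-i}.
\end{equation}
Call $X$ {\em null} if all $\sigma_j$ with $j>0$ act on it by zero. Projective modules are null, and so are products and summands of null objects. If $X$ is null, then \eqref{E:Whitney} gives
\begin{equation}\label{E:transfer}
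X\star(K_j\otimes Y)\cong K_j\otimes(X\star Y),\qquad(K_j\otimes Y)\star X\cong K_j\otimes(Y\star X).
\end{equation}

\subsection{Words}\label{SS:words} The {\em letters} are the following elements of ${\mathcal K}$.
\begin{itemize}
\item For each position $a$, the elements $e_a$ and $f_a$.
\item For each gap $c$, the elements $x_c$ and $z_c=K_2\otimes x_c$. Here $x_{a+1/2}$ is the $GL(1|1)$-module $\Ber^a$ or the simple $Q(2)$-module $L(a,-a)$. In type Q we also let $x_{1/2}$ be the $Q(2)$-module $K_1$.
\item In type Q, the $Q(1)$-modules $o=\one_1$ and $\zeta=K_1$. The latter is the projective cover of $o$.
\end{itemize}
The {\em index} of a letter is its subscript, and is $0$ for $o$ and $\zeta$. We call $x_c$ and $o$ {\em white tokens}, and $z_c$ and $\zeta$ {\em black tokens}.

We attach a word $w(\lambda)$ to $\lambda$. In type Q, replace each entry $a>0$ of $\lambda$ by $e_a$, each entry $-a<0$ by $f_a$, and each zero by $o$. In type A, write $L_{\mathfrak f}(\lambda)=M_1\boxtimes\dots\boxtimes M_p$. The module $M_k\otimes\Ber^{-\operatorname{sdim}(V_1\oplus\dots\oplus V_{k-1})}$ equals $x_c$, or $e_af_b$ with $a\neq b$, or (by the Borel-Weil theorem) a product of $e$'s with decreasing indices or of $f$'s with increasing indices. Concatenate these words. In both types,
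\begin{equation}\label{E:word}
m_\mu(w(\lambda))=\sum_i[H^i(\lambda):L(\mu)]\,t^i.
\end{equation}
In type Q this uses the following fact: if $\lambda$ has $h$ nonzero entries, then the outer product of the corresponding simple $Q(1)$-modules is a sum of $2^{\lfloor h/2\rfloor}$ copies of $L_{\mathfrak f}(\lambda)$.

To define the {\em length} $\ell(w)$ of a word, form a sequence by the substitutions
$$e_a\mapsto a,\qquad f_a\mapsto-a,\qquad x_c,z_c\mapsto(c,-c),\qquad o,\zeta\mapsto0.$$
Any two entries contribute $1$ if the earlier one is smaller, and $\frac12$ if they are equal. In type A the entries written above as $a,c$ are compared only among themselves, and likewise those written as $-a,-c$. Finally add $\frac12$ for each letter $z_c$. Observe that
\begin{equation}\label{E:couples}
\text{two couples $(c,-c)$ and $(c',-c')$ contribute $1+\kappa$ against each other}
\end{equation}
for all positions or gaps $c,c'$.

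Set $\nw{w}=t^{-\ell(w)}w$. We say that letters $u,v$ {\em commute} if $\nw{uv}=\nw{vu}$. Adjacent commuting letters can be interchanged in any word $w$ without changing $\nw{w}$.

\section{Relations and Translation Functors}

\subsection{First relations}

\begin{lemma}\label{L:Demazure}
\begin{itemize}
\item[(a)] One has $e_ae_a=f_af_a=0$. Any two of the letters $e_a,f_b,o,\zeta$ with different indices commute.
\item[(b)] If $\mu$ has no arcs and $w$ is any ordering of the letters of $E(\mu)$, then $\nw{w}=n_\mu^{-1}L(\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first assertion holds because no diagram has content $\pm2\gamma_a$. In type A the second is Bott's theorem for $GL_2$, together with the simplicity of typical induced modules for $GL(1|1)$. In type Q let $a>b$ be integers with $a+b\neq0$. By \eqref{E:ss} on ${\mathbb P}^1$, $H^\bullet(a,b)$ lies in degree $0$, $H^\bullet(b,a)$ lies in degree $1$, and the two have the same character. They are simple by Theorem~\ref{T:Brundan}, hence isomorphic. The relations for $\zeta$ follow from those for $o$ by \eqref{E:transfer}.

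(b) By (a), $\nw{w}=E(\mu)$. The reverse of the word $E(\mu)$ has length equal to the dimension of the flag variety of $G_{\0}$, and it has no cohomology above that degree. So $E(\mu)$ lies in degree $0$, and Theorem~\ref{T:Brundan} applies.
\end{proof}

\begin{lemma}\label{L:proj}
Let the type be Q and let $k\geq1$.
\begin{itemize}
\item[(a)] $e_1\one_{k-1}=2^{-1/2}V$.
\item[(b)] The Euler characteristic of $\one_{k-1}o$ is $\one_k$ for odd $k$ and zero for even $k$.
\item[(c)] Let $\iota:\one_k\to o\star\one_{k-1}$ be the unit and let $y=\sigma_1\star1$. The maps $y^j\iota$ give an isomorphism $\bigoplus_{j=0}^{k-1}\one_k[-j]\cong o\star\one_{k-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The exterior powers in \eqref{E:ss} are the bundles $\Omega^p$ on ${\mathbb P}^{k-1}$. The group $H^q(\Omega^p(1))$ vanishes unless $p=q=0$. So the induced object in (a) is a module of dimension $2k$, and it contains $V$ by Frobenius reciprocity.

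Next, $H^q(\Omega^p)$ is $\C$ for $p=q<k$ and is zero otherwise. This proves (b), and shows that the cone of the map in (c) has only trivial composition factors. The map induces an isomorphism on $\Ext_G^\bullet(\one,-)$, since $H^\bullet(P,\C)=\C[y,y_2,\dots,y_k]^{S_{k-1}}$ is free over the symmetric polynomials with basis $1,y,\dots,y^{k-1}$. If the cone were nonzero, its lowest cohomology module would have a nonzero invariant. So the cone is zero.
\end{proof}

\subsection{Translation functors}\label{SS:translation} Let $c$ be a gap, and put $a=c-\frac12$ and $b=c+\frac12$. Let $\Theta_c$ be the summand of $V\otimes-$ which adds $\gamma_b-\gamma_a$ to the content, and let $\Theta'_c$ be the summand of $V^*\otimes-$ which subtracts it. In type Q we set $\gamma_0=0$ and we do not use $\Theta'_{1/2}$. As operators on ${\mathcal K}$ in type Q, we divide $\Theta_{1/2}$ by $\sqrt2$ and the other functors by $2$. The nonzero values on the elements $e$, $f$, $\one_r$ are then
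$$\Theta_ce_a=e_b,\quad\Theta_cf_b=f_a,\quad\Theta'_ce_b=e_a,\quad\Theta'_cf_a=f_b$$
when $a$ is a position, and in type Q also
$$\Theta_{1/2}f_1=\zeta,\qquad\Theta_{1/2}\one_r=e_1\one_{r-1}\quad(r\geq1).$$
The last is Lemma~\ref{L:proj}(a), and the others are immediate.

The filtrations of $V$ and $V^*$ over a parabolic subgroup give a {\em Leibniz rule}: for each of these functors $\Theta$, the object $\Theta(X_1\star\dots\star X_p)$ is an iterated extension of the objects $X_1\star\dots\star\Theta X_k\star\dots\star X_p$. When at most one of them is nonzero, this is an identity in ${\mathcal K}$.

Consider the following moves $\mu\to\mu'$. The first two change the labels at $a,b$.
\begin{itemize}
\item[(T1)] A core at $a$ is interchanged with $\circ$ or $\times$ at $b$. Put $\Theta=\Theta_c$ if the core is $>$, and $\Theta=\Theta'_c$ if it is $<$.
\item[(T2)] The labels $(\times,\circ)$ become $(<,>)$. Put $\Theta=\Theta_c$.
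\item[(T3)] In type Q with $r>0$, the label $\circ$ at $1$ becomes $>$, and $r$ drops by one. Put $\Theta=\Theta_{1/2}$.
\end{itemize}
In (T1) the arcs move with their ends. In (T2) and (T3) one arc disappears and the others are unchanged. Only cores lie under an innermost arc, so after some moves (T1) that arc can be removed by (T2) or (T3).

\begin{proposition}\label{P:translate}
For each of these moves, $m_\mu(X)=m_{\mu'}(\Theta X)$ for all $X\in{\mathcal K}$.
\end{proposition}

\begin{proof}
This is implicit in \cite{Br1,Br2}; we deduce it from Theorem~\ref{T:Brundan}. Since $\Theta$ is exact, it suffices to work in the ordinary Grothendieck group, with $t=-1$. In type Q the $E(\nu)$ span this group. In type A they span it modulo simple modules for which $\sum a_i$ is as negative as we please, and both sides vanish on those. So let $X=E(\nu)$, where $\nu$ has the content of $\mu$. We apply the Leibniz rule and Lemma~\ref{L:Demazure}(a).

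For (T1), $\Theta E(\nu)=E(\nu')$, where $\nu'$ is obtained by the same interchange. For (T2), $\Theta E(\nu)$ vanishes unless $\nu$ has labels $(\times,\circ)$ or $(\circ,\times)$, and then it is $E(\nu')$ with labels $(<,>)$. Both results agree with Theorem~\ref{T:Brundan}.

For (T3), let $\nu'$ be $\nu$ with the label at $1$ changed to $>$ and with $r$ adjusted to keep the rank. If $\nu$ has $\circ$ at $1$, then $\Theta E(\nu)$ is $E(\nu')$ for $r(\nu)>0$ and zero for $r(\nu)=0$. If $\nu$ has $\times$ at $1$, then by Lemma~\ref{L:proj}(b) it is $2E(\nu')$ for even $r(\nu)$ and zero for odd $r(\nu)$. On the other side, $p_1=1$. Theorem~\ref{T:Brundan} allows a $\times$ there exactly when $r(\mu)$ is even, with a factor $2$, and it forces one when $r(\nu)=0$. The other allowed positions are the same for $\mu$ and $\mu'$. So the two sides agree.
\end{proof}

We record two consequences. First, $\Theta_c$ and $\Theta_c'$ kill $x_{c'}$ and $z_{c'}$ for $c'\neq c$, and if $a$ is a position then
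\begin{equation}\label{E:thetax}
\Theta_cx_c=e_bf_a.
\end{equation}
This is clear for $GL(1|1)$. For $Q(2)$ the target of $\Theta_c$ has one simple module, so the proposition applies; the claim for $\Theta'_c$ follows by taking duals.

Second, let $\mu^+$ be obtained by adding a core $>$ to $\mu$ at a sufficiently large position $p$. Then
\begin{equation}\label{E:far}
m_{\mu^+}(e_pX)=m_\mu(X)\quad\text{for all }X.
\end{equation}
Indeed, choose moves which take $\mu$ to a diagram $\nu$ without arcs. For large $p$ their functors kill $e_p$, so we may assume $\mu=\nu$. Now $L(\nu)$ is the only simple module with its content, and $e_pE(\nu)=E(\nu^+)$. Apply Lemma~\ref{L:Demazure}(b).

\subsection{The groups $GL(1|1)$ and $Q(2)$} Fix a position $a$. Write $x_\pm=x_{a\pm1/2}$ and $z_\pm=z_{a\pm1/2}$.

\begin{lemma}\label{L:rankone}
One has $e_af_a=\nabla$ and $f_ae_a=t^\kappa\Delta$ for modules with exact sequences
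$$0\to x_+\to\nabla\to x_-\to0,\qquad0\to x_-\to\Delta\to x_+\to0.$$
There is a distinguished triangle $\Delta[-1]\to z_+\to\nabla\to\Delta$. Moreover, $\sigma_1$ acts by zero on $x_+$, and $z_+$ is null.
\end{lemma}

\begin{proof}
The identity matrix acts by zero on all these modules. So if $\xi\in{\mathfrak g}_{\1}$ squares to the identity matrix, we can restrict them to the exterior algebra on $\xi$ and form $M_\xi=\ker\xi/\operatorname{im}\xi$, as in \cite{DS}. This is Tate cohomology, so $\sigma_j$ acts invertibly on $M_\xi$ if $\sigma_j(\xi)\neq0$.

The exact sequences are clear in type A. In type Q, $\nabla=H^0(a,-a)$, and $\Delta=H^1(-a,a)\cong\nabla^*$ by Serre duality \cite[Theorem 5.1]{Br3}. The socle of $\nabla$ is $x_+$. By Theorem~\ref{T:Brundan}, $\nabla/x_+$ is $x_-$ if $a>1$, and it has two trivial composition factors if $a=1$. From \eqref{E:ss} it follows that $x_+|_{G_{\0}}$ is twice the simple module of highest weight $(a,-a)$. For $a=1$ let $\xi$ be the odd identity matrix. Since $\nabla$ is null, $\nabla_\xi=0$. As $\xi$ commutes with $G_{\0}$, it acts nontrivially on $\nabla^{G_{\0}}\cong\nabla/x_+$. Since $H^1(G,\C)=\C\sigma_1$, this quotient is $K_1=x_{1/2}$. Duality gives the second sequence.

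In both types $\nabla$ is induced from a simple projective module for a Cartan subgroup, whose weight is the highest weight of $x_+$ and exceeds all weights of $x_-$. Frobenius reciprocity therefore gives
$$\Ext^\bullet(x_+,\nabla)=\Hom(x_+,\nabla)=\C,\qquad\Ext^\bullet(x_-,\nabla)=0.$$
Dually, $\Ext^\bullet(\Delta,x_-)=0$. Let $\alpha:x_-\to x_+[1]$ and $\beta:x_+\to x_-[1]$ be the classes of the two sequences. The long exact sequences show that $\Ext^1(x_+,x_+)\cong\Hom(x_+,x_-)=0$, and that $\phi\mapsto\alpha\phi\beta$ is a bijection $\operatorname{End}(x_-)\to\Ext^2(x_+,x_+)$. So on $x_+$ we have $\sigma_1=0$ and $\sigma_2=\alpha\phi\beta$ for some $\phi$.

We claim that $\phi$ is invertible. In type A, any $\xi$ as above has $\sigma_2(\xi)\neq0$ and $(x_+)_\xi\neq0$, so $\phi\neq0$. In type Q take $\xi=\operatorname{diag}(1,-1)$, so that $\sigma_2(\xi)\neq0$. The Weyl group reflection negates $\xi$ and acts by a scalar on the two-dimensional zero weight space of $x_+$. Hence $\xi$ kills that space, and $\dim(x_+)_\xi\geq2$. Therefore $\phi$ has rank at least two. Since $x_-$ is simple or two-dimensional, the claim follows. The octahedral axiom for $\alpha\circ(\phi\beta)$ now gives the triangle.

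It remains to see that $\sigma_2$ acts by zero on $K_2$. This action vanishes after composition with $\one\to K_2$. So it factors through an even element of $\Ext^3(\one,K_2)$, which is the degree three part of $H^\bullet(G,\C)/(\sigma_2)$. That space is zero in type A and purely odd in type Q.
\end{proof}

\subsection{Relations involving tokens}

\begin{lemma}\label{L:relations}
Let $s$ be $e_a$ or $f_a$, and let $u$ be $x$ or $z$.
\begin{itemize}
\item[(a)] $\nw{su_-}=\nw{su_+}=\nw{u_+s}=\nw{u_-s}$.
\item[(b)] $\nw{e_af_ae_a}=\nw{e_az_-}$ and $\nw{f_ae_af_a}=\nw{f_az_-}$.
\item[(c)] In type A, $s$ commutes with every $x_c$.
\end{itemize}
The relations (a) and (b) remain valid inside any word with no other letter of index $a$.
\end{lemma}

\begin{proof}
We have $e_a\nabla=\nabla f_a=\Delta e_a=f_a\Delta=0$. The two exact sequences therefore give
$$e_ax_+=t\,e_ax_-,\quad x_+f_a=t\,x_-f_a,\quad x_-e_a=t\,x_+e_a,\quad f_ax_-=t\,f_ax_+.$$
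That is, $\nw{sx_+}=\nw{sx_-}$ and $\nw{x_+s}=\nw{x_-s}$. For (c), and for (a) with $u=x$, it remains to show that $s$ commutes with $x_c$. We may assume $c\neq a+\frac12$, and in type Q that $c=a-\frac12$.

In type Q with $a=1$, the letter $s$ commutes with $o$, and $oo=(1+t)\one_2$ by Lemma~\ref{L:proj}(c). Cancel $1+t$ and apply \eqref{E:transfer} to $K_1$.

In the other cases let $w$ be $sx_c$ or $x_cs$, and let $\mu$ have the same group and content. If $r(\mu)=2$, then (T3) applies and $\Theta_{1/2}w=0$. Otherwise $\mu$ has one cup. If this cup is $(a-1,a+1)$, move the core to $a+1$ by (T1); the functor kills $x_c$ and preserves the length. Now apply (T2). By \eqref{E:thetax} and Lemma~\ref{L:Demazure}(b), $m_\mu\nw{w}$ is $1$ if the cup passes over $c$, and is $0$ otherwise. Exactly one $\mu$ gives $1$, so both orders give $\nw{w}=n_\mu^{-1}L(\mu)$.

Tensoring with $K_2$ and using \eqref{E:transfer} proves (a) for $u=z$. The triangle in Lemma~\ref{L:rankone} gives $e_a\Delta=t^{-1}e_az_+=e_az_-$ and $\Delta f_a=t^{-1}z_+f_a=z_-f_a$. This is (b), because both three-letter words have length $\kappa+\frac12$, while $e_az_-$ and $z_-f_a$ have length $\frac12$. The last assertion follows from \eqref{E:couples}.
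\end{proof}

\section{Composition Factors of $H^{\bullet}(\lambda)$}

\subsection{The multiplicity formula} A word $w$ is {\em standard} if its indices weakly decrease and, for each position $a$, its letters of index $a$ form one of the words
$$\emptyset,\qquad e_a,\qquad f_a,\qquad e_af_a,\qquad f_ae_a.$$
We call the position {\em empty} in the first case, a {\em core} in the next two, and a {\em pair} in the last two. Put $\varepsilon_a=1$ for $e_af_a$, $\varepsilon_a=-1$ for $f_ae_a$, and $\varepsilon_a=0$ otherwise. In type Q put $\varepsilon_0=0$. We say that $w$ {\em matches} $\mu$ if they have the same group and the same content.

\begin{definition}\label{D:rule}
Let $w$ be a standard word which matches $\mu$. If $r(\mu)>0$, assume that $w$ has no letter $x_c$. Place the tokens of $w$ on the diagram of $\mu$ at their indices. Treat the arcs one at a time, each after all the arcs inside it.

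For a cup $C=(a,b)$, consider the tokens now lying between $a$ and $b$. For a half-cup $C=(0,b)$, put $a=0$, replace each $z_c$ with $c<b$ by two tokens $\zeta$, and consider the tokens at $0$. Let $d$ be the number of tokens considered. Record the factor $\omega_C$ and change these tokens as follows.
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l|l}
\text{arc}&\text{case}&\omega_C&\text{change}\\ \hline
\text{cup}&\varepsilon_a=\varepsilon_b=0,\ \text{no token is black}&[d]_t&\text{remove a white token}\\
&\varepsilon_a=\varepsilon_b=0,\ \text{some token is black}&t^{d-1/2}+t^{1/2-d}&\text{remove a black token}\\
&\text{exactly one of }\varepsilon_a,\varepsilon_b\text{ is nonzero}&t^{(\varepsilon_b-\varepsilon_a)d}&\text{none}\\
&\varepsilon_a=-\varepsilon_b\neq0&t^{\varepsilon_b(d+1/2)}&\text{add a token }z\\
&\varepsilon_a=\varepsilon_b\neq0&0&\\ \hline
\text{half-cup}&\varepsilon_b=0,\ \text{no token is black}&[d]_{t^{1/2}}&\text{remove a white token}\\
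&\varepsilon_b=0,\ \text{some token is black}&t^{(d-1)/2}+t^{(1-d)/2}&\text{remove a black token}\\
&\varepsilon_b\neq0&t^{\varepsilon_bd/2}&\text{add a token }\zeta
\end{array}$$
Here $[d]_q=q^{d-1}+q^{d-3}+\dots+q^{1-d}$ and $[0]_q=0$. Set $\omega(w,\mu)=\prod_C\omega_C$, stopping if a factor is zero. If $w$ does not match $\mu$, set $\omega(w,\mu)=0$.
\end{definition}

Since arcs do not cross, the product does not depend on the order, or on where under a cup a token is added or removed.

Let $w_a$ be the subword of $w(\lambda)$ formed by the letters $e_a$ and $f_a$. Call $\lambda$ {\em alternating} if no $w_a$ has two equal consecutive letters. For such $\lambda$, shorten each nonempty $w_a$ to one or two letters by deleting its last $2k_a$ letters, and add $k_a$ tokens $z_{a-1/2}$. Together with the tokens already in $w(\lambda)$, this gives a standard word $\overline w(\lambda)$. Put
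$$h(\lambda)=\ell(w(\lambda))-\tfrac12\sum_a\varepsilon_ak_a.$$

\begin{theorem}\label{T:main}
Let $G$ be $GL(m|n)$ or $Q(n)$, and let $B$ be as in Section 2.1.
\begin{itemize}
\item[(a)] If $\lambda$ is not alternating, then $H^i(\lambda)=0$ for all $i$.
\item[(b)] If $\lambda$ is alternating, then for every simple module $L(\mu)$,
$$\sum_{i\geq0}[H^i(\lambda):L(\mu)]\,t^i=t^{h(\lambda)}\,\omega(\overline w(\lambda),\mu).$$
\end{itemize}
\end{theorem}

The rest of this section proves the theorem by removing the arcs of $\mu$ one by one.

\subsection{Cores and pairs} Until the end of Section~\ref{SS:split} we write $a=c-\frac12$ and $b=c+\frac12$. By \eqref{E:couples}, Lemma~\ref{L:relations}(a) lets us slide a token across a core of a standard word. This changes neither $\nw{w}$ nor $\omega(w,\mu)$.

\begin{lemma}\label{L:cores}
Let $\mu\to\mu'$ be a move (T1). For each standard word $w$ matching $\mu$ there is a standard word $w'$ matching $\mu'$, with the same arrangement of tokens and non-core positions, such that $m_\mu\nw{w}=m_{\mu'}\nw{w'}$. Conversely, for each $w'$ there is such a $w$.
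\end{lemma}

\begin{proof}
In either direction, first empty the gap $c$ by sliding its tokens across the core. The functor kills every letter with index outside $[a,b]$. If $b$ is empty, it just moves the core. Otherwise the Leibniz rule has one nonzero term:
\begin{align*}
\Theta_c(e_ae_bf_b)&=e_ae_bf_a,&\Theta_c(f_be_be_a)&=f_ae_be_a,\\
\Theta'_c(e_bf_bf_a)&=e_af_bf_a,&\Theta'_c(f_af_be_b)&=f_af_be_a.
\end{align*}
In each case the length and the sign of the pair are preserved. Apply Lemma~\ref{L:Demazure}(a) and Proposition~\ref{P:translate}.
\end{proof}

Now let $\mu\to\mu'$ be a move (T2) or (T3) which removes the arc $C$, and let $w$ match $\mu$. For (T3) assume that the gap $\frac12$ holds no token. Let $w'$ be the standard word obtained by changing the tokens as in Definition~\ref{D:rule} and putting the new cores of $\mu'$ at the ends of $C$. Then $\omega(w,\mu)=\omega_C\,\omega(w',\mu')$. So we want to prove
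\begin{equation}\label{E:local}
\Theta\nw{w}=\omega_C\nw{w'}.
\end{equation}
Letters with index outside $[a,b]$ are killed by $\Theta$ and contribute equally to $\ell(w)$ and $\ell(w')$. We therefore omit them.

\begin{lemma}\label{L:pairs}
Equation \eqref{E:local} holds if an end of $C$ is a pair.
\end{lemma}

\begin{proof}
Let $A$ be the word formed by the $d$ tokens. They commute with the letters at the ends of $C$, so we may choose a convenient order. For (T2) we claim the following identities. The number after each one is the change in length.
\begin{align*}
\Theta(e_af_aA)&=e_bf_aA&&(-d),&\Theta(Af_ae_a)&=Af_ae_b&&(d),\\
\Theta(f_be_bA)&=f_ae_bA&&(-d),&\Theta(Ae_bf_b)&=Ae_bf_a&&(d),\\
\Theta(e_af_af_be_bA)&=e_bf_af_be_bA&&(-d-\tfrac12),&\Theta(Ae_bf_bf_ae_a)&=Ae_bf_bf_ae_b&&(d+\tfrac12),\\
\Theta(e_af_aAe_bf_b)&=0,&&&\Theta(f_be_bAf_ae_a)&=0.
\end{align*}
Indeed, by \eqref{E:thetax}, $\Theta$ sends a token to an iterated extension of shifts of $e_bf_a$. So every Leibniz term not displayed is built from words containing two letters $e_b$, or two letters $f_a$, separated only by letters which commute with them. These words vanish. In the third row, move $f_a$ aside and use $\nw{e_bf_be_b}=\nw{e_bz_c}$.

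For (T3) the same argument with $e_1e_1=0$ gives $\Theta(Ae_1f_1)=Ae_1\zeta$ and $\Theta(f_1e_1A)=\zeta e_1A$. The length changes by $d/2$ and $-d/2$, respectively.
\end{proof}

\begin{lemma}\label{L:white}
Suppose that the standard word $w$ consists of cores and tokens $x$, and that $r(\mu)=0$. Then $m_\mu\nw{w}=\omega(w,\mu)$.
\end{lemma}

\begin{proof}
We may assume that $w$ matches $\mu$. Induct on the number of cups, starting from Lemma~\ref{L:Demazure}(b). By Lemma~\ref{L:cores} we may assume that a move (T2) applies. The object $\Theta(x_c^d)$ is an iterated extension of the words $x_c^je_bf_ax_c^{d-1-j}$ for $0\leq j<d$. They contribute $t^{2j-d+1}m_{\mu'}\nw{w'}$ to $m_{\mu'}\Theta\nw{w}$. By induction $m_{\mu'}\nw{w'}$ is a product of quantum integers. Thus all occurrences of $L(\mu')$ lie in degrees of one parity, and none can cancel in the long exact sequences. Their sum is $[d]_t\,m_{\mu'}\nw{w'}$.
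\end{proof}

\subsection{A splitting in the derived category}\label{SS:split} When black tokens are present, both parities occur and the last argument fails. We instead identify every product of tokens with the same index.

\begin{proposition}\label{P:split}
Suppose that no end of $C$ is a pair. If $C$ is a cup in type Q, assume also that $c>d+3$. Then \eqref{E:local} holds. Moreover, $z_{1/2}=\zeta\zeta$ in type Q.
\end{proposition}

\begin{proof}
The case $d=0$ is clear. Set
$$(u,v,T,\delta)=(x_c,z_c,e_bf_a,2)\ \text{ for a cup},\qquad(u,v,T,\delta)=(o,\zeta,e_1,1)\ \text{ for a half-cup}.$$
In both cases $v=K_\delta\otimes u$, the objects $v$ and $T$ are null, and $\sigma_j$ acts by zero on $u$ for $j\neq0,\delta$. Write $\{k\}=1+t^\delta+\dots+t^{\delta(k-1)}$ and $\{k\}!=\{1\}\cdots\{k\}$.

\smallskip
{\em Step 1.} We construct shifted simple modules $S_k$ for $k\leq d$, with $S_0=1$ and $S_1=u$, which have two properties.
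\begin{itemize}
\item[(i)] $\Theta S_k=TS_{k-1}$.
\item[(ii)] Let $y=\sigma_\delta\star1$. There is a map $\iota:S_k\to u\star S_{k-1}$ such that the $y^j\iota$ give an isomorphism $\bigoplus_{j=0}^{k-1}S_k[-\delta j]\cong u\star S_{k-1}$. In particular $u^k=\{k\}!\,S_k$.
\end{itemize}
For a half-cup take $S_k=\one_k$ and use Lemma~\ref{L:proj}.

For a cup, let $\mu_k$ be the diagram without cores which has $k$ concentric cups around $c$. Let $\mu_k'$ be its image under (T2), and set $S_k=t^{\kappa\binom k2}L(\mu_k)$. No $L(\nu)$ with $r(\nu)>0$ occurs in $u^k$ or $Tu^{k-1}$. Indeed, such a $\nu$ admits either (T3) or a move (T2) within the first $k+1$ positions, and the functor kills every letter. For the other diagrams use Lemma~\ref{L:white}. Since every innermost cup must pass over a token, the only composition factors of $u^k$ and $Tu^{k-1}$ are $L(\mu_k)$ and $L(\mu_k')$, and
\begin{equation}\label{E:powers}
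m_{\mu_k}(u^k)=t^{\kappa\binom k2}\{k\}!,\qquad m_{\mu_k'}(Tu^{k-1})=t^{\kappa\binom k2}\{k-1\}!.
\end{equation}

By induction $u^{k-1}=\{k-1\}!\,S_{k-1}$. Hence $TS_{k-1}=t^{\kappa\binom k2}L(\mu_k')$, and this equals $\Theta S_k$ by Proposition~\ref{P:translate}. This is (i). Also, $M=u\star S_{k-1}$ has exactly $k$ nonzero cohomology modules. They are copies of $L(\mu_k)$, spaced two degrees apart. Let $\iota:S_k\to M$ be the inclusion of the lowest one.

The triangle of Lemma~\ref{L:rankone} presents $vu^{k-1}$ as an extension of shifts of $e_af_au^{k-1}$ and $f_ae_au^{k-1}$. By Lemma~\ref{L:pairs} and \eqref{E:powers}, each of these contains $L(\mu_k)$ exactly $(k-1)!$ times. So the cohomology of $v\star S_{k-1}$ has total length at most two. But this object is the cone of $y$ on $M$. Hence the kernel and cokernel of $y$ on $H^\bullet(M)$ both have length one. Thus $y$ maps each nonzero cohomology module except the last isomorphically onto the next one. This proves (ii).

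\smallskip
{\em Step 2.} We show that $vS_{k-1}=K_{\delta k}\otimes S_k$. Let $\sigma''_j=1\star\sigma_j$ on $u\star S_{k-1}$. By \eqref{E:Whitney}, $\sigma_{\delta j}=\sigma''_{\delta j}+y\sigma''_{\delta(j-1)}$. Also $\sigma''_{\delta k}=0$, because the second group is too small. Therefore
$$y^k-\sigma_\delta y^{k-1}+\dots+(-1)^k\sigma_{\delta k}=0.$$
The $\sigma_j$ commute with $\iota$. So in the decomposition (ii), the map
$$y:\bigoplus_{j=1}^kS_k[-\delta j]\longrightarrow\bigoplus_{j=0}^{k-1}S_k[-\delta j]$$
is a companion matrix. It is the identity on the summands with $1\leq j\leq k-1$. After cancelling them, what remains is $\pm\sigma_{\delta k}:S_k[-\delta k]\to S_k$. Taking cones proves the claim.

For $k=2$, property (ii) also holds with $y$ replaced by $1\star\sigma_\delta=\sigma_\delta-y$. The same argument then gives $uv=K_{2\delta}\otimes S_2=vu$.

\smallskip
{\em Step 3.} Let $A$ be a word in $d$ tokens, $j$ of which are white. Then $A=v^{d-j}u^j$. Since $v$ is null, Step 2 and \eqref{E:transfer} give, by induction on $d-j$,
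\begin{equation}\label{E:Koszul}
A=\{j\}!\;K_{\delta(j+1)}\otimes\dots\otimes K_{\delta d}\otimes S_d.
\end{equation}
In particular $\zeta\zeta=K_1\otimes K_2=z_{1/2}$.

Tensoring with $K_i$ preserves content, so it commutes with $\Theta$. Since $T$ is null, (i) and \eqref{E:transfer} give
$$\Theta A=\{j\}!\;T\star(K_{\delta(j+1)}\otimes\dots\otimes K_{\delta d}\otimes S_{d-1}).$$
If $j=d$, this is $\{d\}Tu^{d-1}$. If $j<d$, we use that $\sigma_{\delta d}=0$ for the group of $S_{d-1}$, so that $K_{\delta d}$ splits there. Then \eqref{E:Koszul} gives $\Theta A=(1+t^{\delta d-1})TA'$, where $A'$ has one black token fewer than $A$.

Finally, the length drops by $d-1$ when $x_c$ is removed, by $d-\frac12$ when $z_c$ is removed, and by $(d-1)/2$ when $o$ or $\zeta$ is removed. This yields the four factors in Definition~\ref{D:rule}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}} Let $w$ be a standard word, with no letter $x_c$ if the type is Q. We first show that
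\begin{equation}\label{E:standard}
m_\mu\nw{w}=\omega(w,\mu).
\end{equation}
We may assume that $w$ matches $\mu$, and we induct on the number of arcs. If there are none, then $w$ consists of cores, and Lemma~\ref{L:Demazure}(b) applies.

Suppose that $\mu$ has a cup. In type A, Lemma~\ref{L:cores} lets us make the ends of an innermost cup adjacent. In type Q, first add many cores on the far right using \eqref{E:far}. Then use Lemma~\ref{L:cores} to move all cores to the leftmost positions. Neither side of \eqref{E:standard} changes, and neither does the number of arcs or tokens. An innermost cup now has adjacent ends and is as far from $0$ as we wish. In both types \eqref{E:local} holds, by Lemma~\ref{L:pairs} or Proposition~\ref{P:split}. Proposition~\ref{P:translate} completes the inductive step.

If $\mu$ has only half-cups, move the cores to the right until $p_1=1$. Replace each $z_{1/2}$ by $\zeta\zeta$, which preserves the length. Then \eqref{E:local} applies to (T3). This proves \eqref{E:standard}.

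Next we check that $x_c$ and $x_{c'}$ commute in type A. Let $c>c'$. Every diagram of content zero for $GL(2|2)$ admits a move (T2). Its functor takes $\nw{x_cx_{c'}}$ and $\nw{x_{c'}x_c}$ to the same element, by \eqref{E:thetax} and Lemma~\ref{L:relations}(c). So the two objects have the same graded multiplicities, and Lemma~\ref{L:white} computes them. If $c-c'>1$, both objects are the same simple module. If $c-c'=1$, both are modules whose composition factors are the same two powers of $\Ber$. Such a module is semisimple, since $SL_2\times SL_2$ acts trivially on it and hence ${\mathfrak g}_{\1}$ acts by zero.

Together with Lemmas~\ref{L:Demazure}(a) and~\ref{L:relations}(c), this shows that letters of $w(\lambda)$ with different indices commute. So we can sort $w(\lambda)$ by index. Part (a) now follows from $e_ae_a=f_af_a=0$.

If $\lambda$ is alternating, apply Lemma~\ref{L:relations}(b) repeatedly to the last three letters of each $w_a$. At each application, every earlier $e_a$ lowers the length by $\frac12$, and every earlier $f_a$ raises it by $\frac12$. The net change is $-\varepsilon_a/2$. Hence $w(\lambda)=t^{h(\lambda)}\nw{\overline w(\lambda)}$, and (b) follows from \eqref{E:word} and \eqref{E:standard}. \qed

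\section{Vanishing Behavior}

\subsection{Nonvanishing} It is convenient to build $\mu$ while applying Definition~\ref{D:rule}. Delete the cores of $\overline w(\lambda)$. What is left on the number line is a {\em row} of empty positions, pairs and tokens. A {\em step} draws a cup between two neighboring positions of the row, or in type Q a half-cup to its first position. It then applies Definition~\ref{D:rule} to this arc and deletes the positions used. We allow only steps with a nonzero factor.

A sequence of steps {\em clears} the row if it leaves no pair and no token. The arcs of such a sequence are those of a diagram $\mu$ with $\omega(\overline w(\lambda),\mu)\neq0$, and every such $\mu$ arises in this way.

\begin{theorem}\label{T:nonzero}
One has $H^\bullet(\lambda)\neq0$ if and only if $\lambda$ is alternating.
\end{theorem}

\begin{proof}
It suffices to show that every row can be cleared. As long as there is a pair, join the rightmost pair to its right neighbor. Then, as long as some token lies between two neighboring positions, join those positions. In type Q remove the remaining tokens with half-cups.
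\end{proof}

\subsection{The exact range of the Bott-Borel-Weil theorem} A {\em mark} is a pair or a token $x_c$. Two marks are {\em compatible} if they are pairs with the same sign $\varepsilon$.

\begin{definition}
The weight $\lambda$ is {\em separated} if $w(\lambda)$ satisfies the following conditions.
\begin{itemize}
\item[(S1)] No letter occurs twice.
\item[(S2)] If incompatible marks have indices $p<q$, then the number of letters with index in the open interval $(p,q)$ is less than the number of integers in $(p,q)$. Here each $x_c$ counts as two letters.
\item[(S3)] In type Q, if there is a pair at $q$, then fewer than $q$ letters have index less than $q$.
\end{itemize}
\end{definition}

\begin{theorem}\label{T:BBW}
The cohomology $H^\bullet(\lambda)$ is nonzero in exactly one degree if and only if $\lambda$ is separated. That degree is then $l=\ell(w(\lambda))$, and
$$\ch H^l(\lambda)=\sum_i(-1)^{i-l}\ch R^i\ind_{B_{\0}}^{G_{\0}}[L_{\mathfrak f}(\lambda)\otimes\Lambda^\bullet({\mathfrak g}_{\1}/{\mathfrak b}_{\1})^*].$$
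\end{theorem}

\begin{proof}
We may assume that $\lambda$ is alternating. Call a row {\em bad} if it contains one of the following:
\begin{itemize}
\item[(1)] a token $z$, or two tokens with no position between them;
\item[(2)] two neighboring pairs of opposite sign;
\item[(3)] a token next to a pair.
\end{itemize}

We first show that if steps lead to a bad row, then at least two degrees occur. Recall that every row can be cleared and that all factors have nonnegative coefficients. In case (1), every clearing sequence has a factor containing two different powers of $t$. In case (2), and in case (3) for type Q, one more step leads to (1).

Consider case (3) in type A, and assume that (1) and (2) cannot be reached. Join the positive pairs to their right neighbors, starting from the right. Then join the negative pairs to their left neighbors, starting from the left. Finally remove the tokens, each with factor $1$. The product is $t^i$ with $i\leq0$. The mirror procedure gives $t^j$ with $j\geq0$. In one of the two procedures the given pair is joined across the given token, so $i<j$.

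Now assume (S1), since otherwise the initial row is bad. For marks at $p<q$, let $D(p,q)$ be the number of empty positions between them, minus the number of pairs between them, minus twice the number of tokens between them. For a pair at $q$ in type Q, let $D(q)$ be the number of empty positions before $q$, minus the number of pairs before $q$, minus the number of tokens at $0$. Then (S2) says that $D(p,q)>0$ for incompatible marks, and (S3) says that $D(q)\geq0$.

In a row which is not bad, a step does one of four things:
\begin{itemize}
\item[($\alpha$)] it deletes a pair and a neighboring empty position;
\item[($\beta$)] it deletes a token $x$ and the two empty positions beside it;
\item[($\gamma$)] it deletes the token at $0$ and the first position, which is empty;
\item[($\delta$)] when $0$ holds no token, it deletes a pair at the first position and puts a token at $0$.
\end{itemize}
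Each has factor $1$ or $2$, and each preserves the numbers $D$ of the surviving marks. If such a step produces a bad row, that row violates one of the inequalities. So for separated $\lambda$ no bad row is reached, and all the cohomology lies in degree $h(\lambda)=l$. The character formula follows from \eqref{E:ss}.

Conversely, suppose that the row is not bad and that $D(p,q)\leq0$ for two incompatible marks. If a token lies between them, then ($\beta$) is possible between them. If not, there is an empty position between them, since a run of neighboring marks in this row consists of compatible pairs. As $D(p,q)\leq0$, there is also a pair between them, so ($\alpha$) is possible. The step shortens the interval and preserves $D(p,q)$. Repeating it, we reach a bad row.

Finally suppose that $D(q)<0$. Apply ($\alpha$) before $q$ until the row is bad or the positions before $q$ are all empty or all pairs. If they are all empty, then $D(q)<0$ forces the row to be bad. If they are all pairs, the row is bad or becomes bad after ($\delta$).
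\end{proof}

For these groups the theorem contains \cite[Theorems 5.2.2 and 5.3.1]{GN}, and its range cannot be enlarged. In type Q it takes the following explicit form.

\begin{corollary}\label{C:Q}
Let $G=Q(n)$ and $\lambda\in{\mathbb Z}^n$.
\begin{itemize}
\item[(a)] One has $H^0(\lambda)\neq0$ and $H^i(\lambda)=0$ for all $i>0$ if and only if $\lambda_1>\dots>\lambda_n$, and $j-i\leq\lambda_i$ whenever $i<j$ and $\lambda_i+\lambda_j=0$.
\item[(b)] If $|\lambda_i-\lambda_j|\geq2$ for all $i\neq j$, then $H^l(\lambda)\neq0$ exactly for $l=\#\{i<j:\lambda_i<\lambda_j\}$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The length is zero exactly when $\lambda$ is strictly decreasing. All pairs are then positive, so only (S3) is a restriction, and it is the stated inequality.

(b) Suppose that there are pairs at $p<q$. Each of the intervals $(p,q)$ and $(-q,-p)$ contains at most $(q-p)/2-1$ entries, which gives (S2). If there is a pair at $q$, then $(-q,q)$ contains at most $q-1$ entries, which gives (S3).
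\end{proof}

Any weight having $1,0,-1$ among its entries violates (S3). So for $n\geq3$ the constant $2$ in (b) cannot be replaced by $1$.

\subsection{Examples}

\begin{example}
Let $\lambda=0$. For the BBW parabolics of $Q(n)$ and $GL(n|n)$ the words are $o^n$ and $x_{1/2}^n$. Only the trivial module occurs, with graded multiplicity $\prod_{d=1}^n(1+s+\dots+s^{d-1})$, where $s=t$ and $s=t^2$, respectively. This recovers \cite[Theorem 4.10.1]{GGNW} for these groups.

For the Borel subgroup of $GL(n+1|n)$ whose simple roots are all odd, the word is $(e_0f_0)^ne_0$. Again only the trivial module occurs, now with graded multiplicity $\prod_{d=1}^n(1+t^{2d-1})$.
\end{example}

\begin{example}
Let $G=Q(3)$ and $\lambda=(1,0,-1)$. There is a positive pair at $1$ and a white token at $0$. For $\mu=0$ the three half-cups contribute $t^{1/2}$, $t^{1/2}+t^{-1/2}$ and $1$. The only other diagram which occurs is $\mu=\lambda$, with factor $1$. So $H^0(\lambda)$ has composition factors $L(\lambda)$ and $\C$, and $H^1(\lambda)=\C$. Thus Kempf vanishing fails for this strictly dominant weight.
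\end{example}

\begin{example}
Let $G=Q(4)$ and $\lambda=(2,-1,1,-2)$. Then $\varepsilon_1=-1$, $\varepsilon_2=1$ and $h(\lambda)=1$. The nonzero multiplicities are
$$\begin{array}{c|cccc}
\mu&(2,1,-1,-2)&(2,0,0,-2)&(1,0,0,-1)&(0,0,0,0)\\ \hline
\sum_i[H^i(\lambda):L(\mu)]t^i&t&2t&2t+2t^2&2t+2t^2.
\end{array}$$
\end{example}

\subsection{Open problems} The type A relations of Section 3 also hold inside Levi subgroups of orthosymplectic supergroups. What we lack there is an analog of Proposition~\ref{P:split} for the arcs at the boundary of the diagram.

\begin{problem}
Extend Theorem~\ref{T:main} to the orthosymplectic and exceptional supergroups.
\end{problem}

Theorem~\ref{T:main} gives the composition factors of $H^i(\lambda)$ but not the extensions between them.

\begin{problem}
Determine the socle series of $H^i(\lambda)$ for $GL(m|n)$ and $Q(n)$.
\end{problem}

\begin{thebibliography}{GGNW}

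\bibitem[BKN]{BKN} B. Boe, J. Kujawa, D. Nakano, {\em Cohomology and support varieties for Lie superalgebras}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[Br1]{Br1} J. Brundan, {\em Kazhdan-Lusztig polynomials and character formulae for the Lie superalgebra $\mathfrak{gl}(m|n)$}, J. Amer. Math. Soc. 16 (2003).

\bibitem[Br2]{Br2} J. Brundan, {\em Kazhdan-Lusztig polynomials and character formulae for the Lie superalgebra $\mathfrak{q}(n)$}, Adv. Math. 182 (2004).

\bibitem[Br3]{Br3} J. Brundan, {\em Modular representations of the supergroup $Q(n)$, II}, Pacific J. Math. 224 (2006).

\bibitem[BS]{BS} J. Brundan, C. Stroppel, {\em Highest weight categories arising from Khovanov's diagram algebra IV: the general linear supergroup}, J. Eur. Math. Soc. 14 (2012).

\bibitem[Ca]{Ca} J. Carlson, {\em The variety of an indecomposable module is connected}, Invent. Math. 77 (1984).

\bibitem[CW]{CW} S.-J. Cheng, W. Wang, {\em Dualities and Representations of Lie Superalgebras}, Grad. Stud. Math. 144, Amer. Math. Soc., 2012.

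\bibitem[Co]{Co} K. Coulembier, {\em Bott-Borel-Weil theory and Bernstein-Gel'fand-Gel'fand reciprocity for Lie superalgebras}, Transform. Groups 21 (2016).

\bibitem[De]{De} M. Demazure, {\em A very simple proof of Bott's theorem}, Invent. Math. 33 (1976).

\bibitem[DS]{DS} M. Duflo, V. Serganova, {\em On associated variety for Lie superalgebras}, arXiv:math/0509198.

\bibitem[GN]{GN} D. Galban, D. Nakano, {\em On sheaf cohomology for supergroups arising from simple classical Lie superalgebras}, arXiv:2203.02775.

\bibitem[GGNW]{GGNW} D. Grantcharov, N. Grantcharov, D. Nakano, J. Wu, {\em On BBW parabolics for simple classical Lie superalgebras}, Adv. Math. 381 (2021).

\bibitem[GrN]{GrN} N. Grantcharov, D. Nakano, {\em Cohomology and representation theory for Lie superalgebras}, arXiv:2610.25642.

\bibitem[GrS]{GrS} N. Grantcharov, V. Serganova, {\em Extension quiver for Lie superalgebra $\mathfrak{q}(3)$}, SIGMA 16 (2020), 141.

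\bibitem[GS1]{GS1} C. Gruson, V. Serganova, {\em Cohomology of generalized supergrassmannians and character formulae for basic classical Lie superalgebras}, Proc. Lond. Math. Soc. 101 (2010).

\bibitem[GS2]{GS2} C. Gruson, V. Serganova, {\em Categorification of Clifford algebra via geometric induction and restriction}, arXiv:1605.02382.

\bibitem[MaS]{MaS} C. Y. Mak, I. Smith, {\em Fukaya-Seidel categories of Hilbert schemes and parabolic category ${\mathcal O}$}, J. Eur. Math. Soc. 24 (2022).

\bibitem[MuS]{MuS} I. Musson, V. Serganova, {\em Combinatorics of character formulas for the Lie superalgebra $\mathfrak{gl}(m,n)$}, Transform. Groups 16 (2011).

\bibitem[Pe]{Pe} I. Penkov, {\em Borel-Weil-Bott theory for classical Lie supergroups}, J. Soviet Math. 51 (1990), 2108--2140.

\bibitem[PS1]{PS1} I. Penkov, V. Serganova, {\em Cohomology of $G/P$ for classical complex Lie supergroups $G$ and characters of some atypical $G$-modules}, Ann. Inst. Fourier 39 (1989), 845--873.

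\bibitem[PS2]{PS2} I. Penkov, V. Serganova, {\em Characters of irreducible $G$-modules and cohomology of $G/P$ for the Lie supergroup $G=Q(N)$}, J. Math. Sci. 84 (1997).

\bibitem[Sa]{Sa} S. Sam, {\em Borel-Weil factorization for super Grassmannians}, arXiv:2407.05167.

\bibitem[SS1]{SS1} S. Sam, A. Snowden, {\em Cohomology of flag supervarieties and resolutions of determinantal ideals}, arXiv:2108.00504.

\bibitem[SS2]{SS2} S. Sam, A. Snowden, {\em Cohomology of flag supervarieties and resolutions of determinantal ideals. II}, arXiv:2412.20797.

\bibitem[Se]{Se} V. Serganova, {\em Kazhdan-Lusztig polynomials and character formula for the Lie superalgebra $\mathfrak{gl}(m|n)$}, Selecta Math. 2 (1996).

\end{thebibliography}

\end{document}
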